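\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\begin{document}
\title{Weyl connections with distinguished geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53B15, 53C10, 32V05}

\begin{abstract}
Eastwood and Zalabov\'a asked when the geodesics of a Weyl connection are
distinguished as unparameterised curves, and treated conformal, CR, and
contact Legendrean geometry. We give a criterion for the horizontal geodesics
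of any Weyl connection in any parabolic geometry. It corrects theirs in the
last two cases. We then determine when all horizontal geodesics are
distinguished, for the $|1|$-gradings and contact gradings of absolutely
simple Lie algebras and for their maximal parabolics that admit curvature.
In the contact case, from dimension five onwards, the special scales are
characterised by an adjoint tractor of minimal rank. In dimension three the
expected Einstein equations are not necessary. There we find all the special
CR and Legendrean scales, including an inhomogeneous family on the sphere.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
A Riemannian metric determines two families of curves, its geodesics and the
conformal circles of its conformal class~\cite{BE}. Eastwood and
Zalabov\'a~\cite{EZ} showed that, if parameterisations are ignored, the first
family lies in the second exactly when the metric is Einstein. Both families
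make sense in any {\em parabolic geometry\/}~\cite{parabook}, where they
become the geodesics of a Weyl connection and the {\em distinguished
curves\/}~\cite{CSZ}. Such a geometry carries a canonical distribution
$H=T^{-1}\!M$, and curves tangent to $H$ are called {\em horizontal}. We shall
call a Weyl structure {\em special\/} if all its horizontal geodesics are
distinguished as unparameterised curves.

The main results of \cite{EZ}, Theorems~3 and~4, concern exact Weyl
connections in contact Legendrean and CR geometry. They give an algebraic
condition on the Rho tensor for a generic horizontal geodesic to be
distinguished. As a corollary, all these geodesics are stated to be
distinguished if and only if
\begin{equation}\label{einstein}
T_\alpha=0,\qquad A_{\alpha\beta}=0,\qquad
\Rho_{\alpha\bar\beta}=\lambda h_{\alpha\bar\beta},
\end{equation}
in the CR case, and likewise in the Legendrean case. The solutions of
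(\ref{einstein}) were studied by Leitner~\cite{Leitner} and described with
tractors by \v{C}ap and Gover~\cite{CG}. Whether a first BGG operator captures
all of these equations is left open in \cite[\S3.5]{EZ}.

In this article, Theorem~\ref{criterion} gives a criterion for every parabolic
geometry and every Weyl structure, with no hypothesis of exactness,
regularity, or normality. The method is the moving frame normalisation of
Doubrov and Zelenko~\cite{DZe}, which is closely related to the gauge of
Drinfeld and Sokolov~\cite{DS}. We apply it to geodesics and include a short
direct proof. The resulting criterion involves derivatives of the Rho tensor.
In particular, the condition in \cite[Theorems~3 and~4]{EZ} is sufficient but
not necessary. Theorem~\ref{contact} is the corrected statement, valid for all
contact gradings.

Most of our work lies in applying the criterion to all geodesics at once.
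Theorem~\ref{classification} does this for $|1|$-gradings, contact gradings,
and the maximal parabolics that admit non-flat regular normal geometries, the
complexified Lie algebra being simple. Apart from a short list of exceptions,
the answer is an Einstein condition, and usually the Einstein constant must be
zero. Theorem~\ref{tractor} characterises the special contact forms in
dimension at least five by an adjoint tractor, allowing torsion. It confirms
(\ref{einstein}) in these dimensions and answers the question about BGG
operators. In dimension three, (\ref{einstein}) is not necessary, and
Theorem~\ref{three} lists all the special contact forms. The Rossi spheres are
among them, and so is a family on $S^3$ with non-constant Webster curvature.
For gradings outside Theorem~\ref{classification}, we obtain the equations
from Theorem~\ref{criterion} but do not solve them.

\section{The distinguished geodesics}
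Let $({\mathcal G}\to M,\omega)$ be a parabolic geometry of type $(G,P)$, with
$\g=\g_{-k}\oplus\cdots\oplus\g_k$ and grading element~$E$. Subscripts denote
homogeneous components. Our conventions are those of
\cite[Chapter~5]{parabook}. Thus a Weyl structure splits $\omega$ into a
soldering form, a connection~$\nabla$, and a $\p_+$-valued $1$-form~$\Rho$.

Let $\gamma$ be a geodesic of $\nabla$. In a parallel frame its velocity is a
constant $X\in\g_-$, and $\gamma$ has a lift to ${\mathcal G}$ along which
$\omega$ takes the value $X+\Rho(X)$. Write $\partial$ for differentiation
along~$\gamma$. Changing a lift by a $P$-valued function $g$ replaces the
value $A$ of $\omega$ by
$$A\cdot g=\Ad(g^{-1})A+g^{-1}\partial g.$$
We say that $\gamma$ is {\em distinguished\/} if, locally,
$(X+\Rho(X))\cdot g$ takes values in $\R X$ for some~$g$. This means that it
is an unparameterised distinguished curve modelled on $\exp(tX)P$. For
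$X\in\g_{-1}$ no other model is possible, up to conjugacy and scale, since
$P_+$ acts trivially on $(\g_{-1}+\p)/\p$.

The symmetry algebra $\s_X$ of the model curve is the largest
$\ad_X$-invariant subspace of $\R X+\p$. By Doubrov and
\v{Z}\'adn\'{\i}k \cite[Proposition~1]{DZ}, the curve $\gamma$ is
distinguished if it has a lift along which $\omega$ takes values in~$\s_X$.

Suppose that $0\neq X\in\g_{-j}$, where $j\geq1$. Then $\s_X$ is graded. The
graded Jacobson--Morozov theorem provides $Y\in\g_j$ and $h\in\g_0$ with
$$[Y,X]=h,\qquad[h,X]=-2X,\qquad[h,Y]=2Y.$$
These three elements lie in $\s_X$, and $\g=\ker\ad_Y\oplus\im\ad_X$. Let
$Q\colon\g\to\g$ vanish on $\ker\ad_Y$ and invert
$\ad_X\colon\im\ad_Y\to\im\ad_X$. It raises degrees by~$j$. Define
\begin{equation}\label{recursion}
A^{(1)}=X+\Rho(X),\qquad
A^{(\ell+1)}=A^{(\ell)}\cdot\exp\bigl(-QA^{(\ell)}_\ell\bigr),\qquad
W=A^{(k)}-X.
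\end{equation}
No differential equation has to be solved here: $W$ is a universal polynomial
in $\Rho(X),\partial\Rho(X),\ldots,\partial^{k-1}\Rho(X)$.

\begin{thm}\label{criterion}
In any parabolic geometry, a geodesic of a Weyl connection with velocity
$X\in\g_{-j}$ is distinguished if and only if $W$ takes values in~$\s_X$. For
a horizontal geodesic this says that
$$\ad_X^2W_1\in\R X\qquad\text{and}\qquad
\ad_X^{\ell+1}W_\ell=0\quad\text{for }2\leq\ell\leq k.$$
\end{thm}
\begin{proof}
If $A-X$ takes values in $\p_+$, and $V$ has components only in degrees at
least $i\geq1$, then
\begin{equation}\label{leading}
A\cdot\exp V=A+[X,V_i]+\text{terms of degree greater than }i-j.
\end{equation}
So the $\ell$th step of (\ref{recursion}) projects the component of degree
$\ell$ to $\ker\ad_Y$ and leaves lower components alone. Hence $W$ takes
values in $\p_+\cap\ker\ad_Y$. If it takes values in $\s_X$, then $\gamma$ is
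distinguished by~\cite{DZ}.

Conversely, suppose that $(X+W)\cdot g_+g_0\in\R X$, with $g_+\in P_+$ and
$g_0\in G_0$. The component of degree $-j$ shows that $g_0$ preserves the line
$\R X$. Therefore $(X+W)\cdot g_+\in\s_X$. Choose a graded complement
${\mathfrak c}$ to $\s_X$ that is invariant under $X,h,Y$. Working degree by
degree, write $g_+=\exp(V)\exp(V')$ with $V\in{\mathfrak c}\cap\p_+$ and
$V'\in\s_X\cap\p_+$. Then $(X+W)\cdot\exp V\in\s_X$.

Let $W^{\mathfrak c}$ be the ${\mathfrak c}$-component of~$W$. If $V$ and
$W^{\mathfrak c}$ do not both vanish identically, take the least $\ell$ for
which $V_{\ell+j}$ or $W^{\mathfrak c}_\ell$ does not. By (\ref{leading}),
$$W^{\mathfrak c}_\ell+[X,V_{\ell+j}]=0.$$
The two terms lie in $\ker\ad_Y$ and $\im\ad_X$, so both vanish. But an
element of $\p$ commuting with $X$ belongs to $\s_X$, whence $V_{\ell+j}=0$.
This contradiction shows that $W\in\s_X$.

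Finally, if $j=1$ then $W_\ell\in\s_X$ if and only if
$\ad_X^{\ell+1}W_\ell\in\R X$. The decomposition
$\g=\bigoplus_i\ad_X^i(\ker\ad_Y)$ shows that
\begin{equation}\label{strings}
X\in\ad_X^2(\ker\ad_Y)\quad\text{and}\quad
\ad_X^2(\ker\ad_Y)\cap\im\ad_X^3=0,
\end{equation}
which gives the last assertion.
\end{proof}

\begin{cor}\label{depthtwo}
If $k\leq2$, a horizontal geodesic is distinguished if and only if, along it,
\begin{gather}
\ad_X^2\Rho_1(X)\in\R X+\ad_X^3\g_2,\label{first}\\
\ad_X^3\Rho_2(X)-\ad_X^2\partial\Rho_1(X)\in\R X.\label{second}
\end{gather}
Where $\ad_X^2\Rho_1(X)\in\R X$, the second condition is
$\ad_X^3\Rho_2(X)=0$.
\end{cor}
\begin{proof}
With $V=Q\Rho_1(X)$ we have
\begin{equation}\label{Wtwo}
W_1=\Rho_1(X)-[X,V],\qquad W_2=\Rho_2(X)-\partial V.
\end{equation}
By (\ref{strings}), condition (\ref{first}) says that $\ad_X^2W_1\in\R X$.
Given this, (\ref{second}) says that $\ad_X^3W_2\in\R X$, that is,
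$\ad_X^3W_2=0$.
\end{proof}

\section{Special Weyl structures}
Call two Weyl structures {\em equivalent\/} if they differ by $\exp V$, where
$V$ takes values in $\g_2\oplus\cdots\oplus\g_k$. They then have the same
horizontal geodesics. When $k=2$, the Rho tensors are related by
\begin{equation}\label{change}
\widehat\Rho(X)=\Rho(X)+[X,V]+\nabla_XV\qquad\text{for }X\in H.
\end{equation}
We may view $\Rho_1|_H$ as a bilinear form on~$H$, and the term $[X,V]$ is
then skew. Types of geometry will be named after their complexifications, in
Bourbaki's numbering.

\begin{thm}\label{classification}
Let $\g_\C$ be simple. Suppose that the grading is a $|1|$-grading or a
contact grading, or that $\p_\C$ is maximal and $\g_\C$ is classical
or~$G_2$.
\begin{enumerate}
\item[(a)] For $A_n/P_1$, $C_n/P_1$, $B_n/P_n$, and $G_2/P_1$, every Weyl
structure is special.
\item[(b)] For $A_2/P_{1,2}$, and for $C_n/P_{n-1}$ with $n\geq3$, condition
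\eqref{first} always holds. A Weyl structure is special if and only if the
differential equation \eqref{second} holds for all $X\in H$.
\item[(c)] In all other cases, a Weyl structure is special if and only if it
is equivalent to one for which $\Rho_2|_H=0$ and $\Rho_1|_H$ is
\begin{itemize}
\item symmetric and zero on the cone of highest weight vectors in
$H\otimes\C$, for conformal geometry, $A_n/P_2$, $D_5/P_5$, and $E_6/P_1$;
\item a multiple of the Levi form, for $A_n/P_{1,n}$ (CR and contact
Legendrean geometry);
\item a multiple of the conformal metric on $H$, for $C_n/P_2$ (quaternionic
contact geometry and its split form);
\item zero, for all the remaining types.
\end{itemize}
\end{enumerate}
\end{thm}

By Yamaguchi's list~\cite{Y}, regular normal geometries for the other maximal
parabolics are always locally flat.

In case (a), the complexified group $G_0$ is transitive on the non-zero
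vectors of $\g_{-1}\otimes\C$. So $X$ is a root vector for the negative of a
simple root of some Borel subalgebra ${\mathfrak b}\subset\p_\C$. As
${\mathfrak b}+\C X$ is a subalgebra, $\p_+\subset\s_X$, and (a) follows. We
treat $|1|$-gradings and isotropic Grassmannians next, and contact gradings in
\S\ref{contact_section}. Condition (\ref{first}) is expressed by the vanishing
of minors. If it holds for all real $X$, it therefore holds for generic
complex~$X$, and we may do the algebra over~$\C$.

\subsection{The $|1|$-graded geometries}
Here the condition is
\begin{equation}\label{jordan}
\ad_X^2\Rho(X)\wedge X=0\qquad\text{for all }X\in\g_{-1}.
\end{equation}
We use the following standard facts~\cite{Loos,RRS}. Let ${\mathcal C}$ be the
cone of highest weight vectors. There are $X_1,\ldots,X_r\in{\mathcal C}$,
root vectors for strongly orthogonal roots, such that every $X$ is
$G_0$-conjugate to some $\sum t_iX_i$. The rank $r$ is one for projective
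geometry and two for the types in the first item of~(c). If $r\geq2$, a
generic pair in ${\mathcal C}\times{\mathcal C}$ is conjugate to multiples of
$X_1$ and~$X_2$. The Peirce space $U=\ad_{X_1+X_2}^2\g_1$ is the degree $-1$
part of a conformally graded subalgebra ${\mathfrak{so}}(d+2)$, with null cone
${\mathcal C}\cap U$. Moreover, $\ad_X^2\g_1\subseteq U$ for $X\in U$.

For $X\in U$, it follows that $\ad_X^2\Rho(X)$ depends only on the restriction
of $\Rho(X)$ to~$U$. If $X$ is not null, then $\ad_X^2\colon U^*\to U$ is
invertible and takes $X^\flat$ to a multiple of~$X$. So (\ref{jordan}) holds
on $U$ exactly when $\Rho|_{U\times U}$ is a multiple of the metric. Requiring
this on all conjugates of $U$ makes $\Rho$ zero on the cone ${\mathcal C}$ and
symmetric on generic pairs from~${\mathcal C}$. Since ${\mathcal C}$ spans,
$\Rho$ is then symmetric. Conversely, a symmetric form vanishing on
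${\mathcal C}$ restricts to a multiple of the metric on each conjugate of~$U$.
This settles rank two.

If $r\geq3$, put $X=t_1X_1+t_2X_2+t_3X_3$ in (\ref{jordan}) and project to the
sum of the three commuting copies of ${\mathfrak{sl}}(2)$. We find that
$t_i\Rho(X,X_i)$ is independent of~$i$. Setting $t_3=0$ gives
$\Rho(X_2,X_1)=0$. The same applies to conjugate pairs, so $\Rho=0$.

\subsection{Isotropic Grassmannians}
Let $\g$ preserve a non-degenerate symmetric or skew form $(\ ,\ )$ on
$R\oplus N\oplus R'$. Here $R$ and $R'$ are dual isotropic subspaces of
dimension $r\geq2$, and $N$ is their orthogonal complement, of dimension~$m$.
The cases still to be treated have $m\geq3$, or $m=2$ with a skew form. With
$*$ denoting the adjoint,
$$X=x-x^*,\qquad\Rho_1(X)=y-y^*,$$
where $x\in\Hom(R,N)$, and $y=y(x)\in\Hom(N,R)$ is linear in~$x$. The space
$\g_2$ consists of the $z\in\Hom(R',R)$ with $z^*=-z$. Put $\Gamma=x^*x$.
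Matrix multiplication shows that $[X,z]$ corresponds to $y=zx^*$, that
$\ad_X^3z$ corresponds to $-3xz\Gamma$, and that (\ref{first}) reads
\begin{equation}\label{matrix}
y^*\Gamma-2xyx\in\C x+x\,\g_2\Gamma.
\end{equation}
If $m=2$ and the form is skew, (\ref{matrix}) always holds. Indeed, either $x$
is onto and $\Hom(N,N)=\C\oplus x\g_2x^*$, or $x$ has rank at most one and
$\Gamma=0$. This is the second family in~(b).

\begin{lemma}\label{grassmann}
Let $m\geq3$. If \eqref{matrix} holds for generic $x$, then $y=cx^*$ for a
constant $c\in\Hom(R',R)$, and $c\in\g_2$ unless $r=2$ and the form is skew.
If $z(x)\in\g_2$ is linear in $x$ and $xz(x)\Gamma\equiv0$, then $z=0$.
\end{lemma}
\begin{proof}
We first prove the assertion about $z$, together with
\begin{equation}\label{kernel}
y(x)v=0\quad\text{whenever}\quad x^*v=0.
\end{equation}

Suppose $r<m$. Let $N'\subset N$ be a generic subspace of dimension~$r$. It
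contains vectors $v_1,v_2$ that are independent modulo its radical. We claim
that a linear map $\nu\colon\Hom(R,N')\to R$ with $\Gamma\nu(x)\equiv0$ is
zero. Indeed, $(x\nu(x),v_i)=0$ when $x$ is onto $N'$, and hence always.
Polarising gives $\nu(x_0)=0$ whenever $x_0^*v_i=0$. These $x_0$, for $i=1,2$,
span $\Hom(R,N')$, which proves the claim. Now pairing (\ref{matrix}) with
$v\perp N'$ gives $\Gamma y(x)v=0$, so $y(x)v=0$ on $\Hom(R,N')$. By
continuity this holds for all $N'$, which is (\ref{kernel}). Since generic $x$
is injective, we also have $z(x)\Gamma=0$. Taking adjoints and applying the
claim gives $z=0$.

Suppose $r\geq m$. Generic $x$ is onto, so we may cancel it on the right of
(\ref{matrix}). The self-adjoint part of the result says that $xy+(xy)^*$ is a
scalar. Thus
$$(xy(x)v,v')+(v,xy(x)v')=0$$
for orthogonal $v,v'$. If they are independent, polarising shows that
$y(x_0)v=0$ whenever $x_0^*v=x_0^*v'=0$. For generic $v$ we can choose two
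such $v'$ that are independent modulo~$v$. Adding the corresponding spaces of
$x_0$ gives (\ref{kernel}), for all $v$ by continuity. Similarly,
$(z(x)x^*v,x^*v')=0$ for all $v,v'$. Polarising gives $z(x_0)=0$ if $x_0^*$
kills two independent vectors. This includes every $x_0$ of rank one, so
$z=0$.

By (\ref{kernel}), $y(x)v=c_vx^*v$ for some $c_v$, and linearity in $v$ makes
$c_v=c$ constant. Subtracting an element of $\g_2$, we may suppose $c^*=c$.
Then (\ref{matrix}) says that $x(c-z)\Gamma=\Lambda x$ for some $z\in\g_2$ and
some scalar~$\Lambda$. Multiplying by $x^*$ and taking self-adjoint parts
gives $\Gamma c\Gamma=\Lambda\Gamma$. Hence
$\Gamma c\Gamma\wedge\Gamma\equiv0$. If the form is symmetric, $\Gamma$ can be
any self-adjoint map of rank two. So the restriction of $c$ to any plane in
$R'$ is proportional to every metric on that plane, and $c=0$. If the form is
skew and $r\geq4$, the same argument works with rank four. If it is skew and
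$r=3$, then generic $x$ is injective but $\Gamma$ is singular. Hence
$\Lambda=0$, so $\Gamma c\Gamma\equiv0$ and $c=0$.
\end{proof}

When $r=2$ and the form is skew, the self-adjoint $c$ form a line, which
corresponds to the multiples of the conformal metric. For these $c\Gamma$ is a
scalar, so $\ad_X^2\Rho_1(X)\in\C X$. In every case with $m\geq3$,
then, we can remove the skew part of $\Rho_1|_H$ by (\ref{change}).
Corollary~\ref{depthtwo} and Lemma~\ref{grassmann} show that the remaining
condition is $\Rho_2|_H=0$. This proves (c) for isotropic Grassmannians.

\section{Parabolic contact geometry}\label{contact_section}
Let $\g$ have a contact grading with $\dim\g_{-1}=2n$. We exclude type~$C$,
which falls under Theorem~\ref{classification}(a). Choose $T\in\g_{-2}$ and
$Z\in\g_2$ with $[Z,T]=E$, and scale the Killing form so that
$\langle Z,T\rangle=1$. Then $\langle E,E\rangle=2$. For $X,X'\in\g_{-1}$
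write $[X,X']=\Omega(X,X')T$, so that
$$\langle[Z,X],X'\rangle=\Omega(X,X')\quad\text{and}\quad[T,[Z,X]]=X.$$
We have $\g_0=\R E\oplus\m$, where $\m$ centralises $T$ and~$Z$. In type $A$
the centre of $\m$ is spanned by an element $J$, acting on $\g_{-1}$ with
$J^2=\epsilon=\pm1$. In the other types the centre is zero and we put $J=0$.
Define $\Phi$ by $\Rho_1(X)=[Z,\Phi X]$, and let $\Psi(X)=\ad_X^3Z$.

\subsection{The distinguished curves}
Call $X\in\g_{-1}$ {\em generic\/} if $\ad_X^4Z\neq0$. In type~$A$ this means
that $X$ is not null for the Levi form, and then $\Psi(X)$ is a multiple
of~$JX$.

\begin{lemma}\label{generic}
If $X$ is generic, then $h=2E$ and $Y$ is a non-zero multiple of
$[Z,\Psi(X)]$.
\end{lemma}
\begin{proof}
The vector $Z$ is a highest weight vector of a five-dimensional
${\mathfrak{sl}}(2)$-module. So $[h,Z]=4Z$ and
$\langle h,E\rangle=\langle[h,Z],T\rangle=4$. Since $h=[Y,X]$, we also have
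$\langle h,h\rangle=2\langle Y,X\rangle=2\langle h,E\rangle=8$. Thus $h-2E$ is
null. It is diagonalisable with integer eigenvalues, so it vanishes. In the
same module, $\Psi(X)$ is a non-zero multiple of $[Y,T]$.
\end{proof}

\begin{thm}\label{contact}
A horizontal geodesic with generic velocity $X$ is distinguished if and only
if there are functions $\Lambda$ and $b$ along it such that
$$\Rho_1(X)=\Lambda Y+b\,[X,Z]\quad\text{and}\quad
\Rho_2(X)=(\partial b)Z.$$
\end{thm}
\begin{proof}
As $h=2E$, the maps $\ad_X^2|_{\g_1}$ and $\ad_X^3|_{\g_2}$ are injective, and
$Q[X,Z]=Z$. So $\s_X\cap\p_+=\R Y$. Now use (\ref{Wtwo}) with $V=bZ$.
\end{proof}

In the Legendrean notation of \cite{EZ}, with $X=(U^\alpha,V_\alpha)$ and
$U^\alpha V_\alpha=1$, and after rescaling $\Lambda$, these equations are
\begin{equation}\label{corrected}
\begin{gathered}
U^\alpha\Rho_\alpha{}^\beta+V_\alpha A^{\alpha\beta}=(\Lambda+b)U^\beta,\qquad
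V_\alpha\Rho_\beta{}^\alpha+U^\alpha A_{\alpha\beta}=(\Lambda-b)V_\beta,\\
U^\alpha T_\alpha+V_\alpha T^\alpha=\partial b.
\end{gathered}
\end{equation}
The condition in \cite[Theorem~3]{EZ} is the case $b=0$. The calculation there
tests whether one particular copy of $\s_X$ is parallel, but its conjugates by
$\exp(bZ)$ are also admissible.

\medskip\noindent{\bf Example}\enskip
Let $M$ be the space of pairs consisting of a point of Euclidean $\R^{n+1}$
and an oriented hyperplane through it, with its flat contact Legendrean
structure. The Maurer--Cartan form of the Euclidean group,
$$\left[\begin{array}{ccc}0&0&0\\ U&\varphi&-V^t\\ \theta&V&0
\end{array}\right],\qquad\varphi^t=-\varphi,$$
is the Weyl form of the scale~$\theta$. Thus
$A^{\alpha\beta}=-\delta^{\alpha\beta}$ and the rest of $\Rho$ vanishes. A
geodesic with $U=V^t$ a unit vector satisfies (\ref{corrected}) with
$\Lambda=b=-\frac12$. So the case $b\neq0$ occurs in every dimension. When
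$n=1$, the generic horizontal geodesics are the Euclidean circles and the
generic horizontal distinguished curves are the conics. This scale is
therefore special, although its torsion $A$ is nowhere zero.

\subsection{The special Weyl structures}
We can now finish the proof of Theorem~\ref{classification}. If $n=1$, then
$\g_1=\R Y\oplus[X,\g_2]$ for generic $X$, whilst any other $X$ has
$\p_+\subset\s_X$, as in~(a). So (\ref{first}) always holds, which
completes~(b).

Suppose that $n\geq2$ and that the generic horizontal geodesics are
distinguished. Theorem~\ref{contact} and Lemma~\ref{generic} give
\begin{equation}\label{secant}
\Phi X\wedge X\wedge\Psi(X)=0,
\end{equation}
which persists after complexification. Let $\alpha$ be a simple root of degree
one and let $\tilde\alpha$ be the highest root. Outside type $C$, the root
$\alpha$ is long. Root vectors $x$ and $y$ for $-\alpha$ and
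$\alpha-\tilde\alpha$ therefore span the degree $-1$ part of a subalgebra
${\mathfrak{sl}}(3)$ containing~$Z$. For generic $X$ in this plane, $X$ and
$\Psi(X)$ span it. By (\ref{secant}), $\Phi$ preserves the plane and all its
$G_0$-translates.

Now $x$ is a highest and $y$ a lowest weight vector for~$\g_0$. The Borel
subgroup of $G_0$ fixes the line through $x$, and the orbit of $y$ under it
spans an irreducible summand of~$\g_{-1}$. Since $n\geq2$, this subgroup
contains an element $g$ with $x,y,gy$ independent. Intersecting two planes, we
see that $x$ is an eigenvector of~$\Phi$, and so is each of its translates.
Their orbit under the identity component of $G_0$ is an irreducible variety,
so it lies in one eigenspace. Thus $\Phi$ is a scalar on each irreducible
summand, that is,
\begin{equation}\label{Phi}
\Phi=-b+\lambda J
\end{equation}
for functions $b$ and $\lambda$ on~$M$. By (\ref{change}) we may arrange that
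$b=0$. Then $\Rho_1|_H$ is a multiple of the Levi form in type $A$, and zero
otherwise. Also $\Rho_1(X)\in\R Y$ for generic $X$, so
$\ad_X^2\Rho_1(X)\in\R X$ for all~$X$. Theorem~\ref{contact} now forces
$\Rho_2|_H=0$, and Corollary~\ref{depthtwo} gives the converse. This completes
the proof of Theorem~\ref{classification}.\qed

\subsection{Scales and adjoint tractors}
Now let the geometry be regular and normal, possibly with torsion. A contact
form $\theta$ determines an exact Weyl structure. In frames adapted to
$\theta$, its connection is $\m$-valued and $T$ corresponds to the Reeb field
\cite[\S5.2.11]{parabook}. The adjoint tractor connection is
$s\mapsto\nabla_\xi s+[\xi+\Rho(\xi),s]$.

\begin{thm}\label{tractor}
On a regular normal parabolic contact manifold of dimension $2n+1\geq5$, not
of type $C$, the following are equivalent.
\begin{enumerate}
\item[(i)] The Weyl structure of $\theta$ is special.
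\item[(ii)] $\Rho(X)=\lambda[Z,JX]$ for all $X\in H$, with $\lambda$ locally
constant.
\item[(iii)] The section $\theta^{-1}$ of $TM/H$ lifts to an adjoint tractor
$s$ that is parallel along $H$, with $\ad_s$ of rank $2n+2$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{classification} shows that (ii) implies~(i). Assume (i), so that
(\ref{Phi}) holds. In terms of the torsion and curvature of $\nabla$, the
Cartan curvature is
\begin{multline*}
\kappa(\xi,\eta)=\Tor(\xi,\eta)+R(\xi,\eta)+(\nabla_\xi\Rho)\eta
-(\nabla_\eta\Rho)\xi\\
{}+\Rho(\Tor(\xi,\eta))+[\xi+\Rho\xi,\eta+\Rho\eta],
\end{multline*}
and $\langle E,R\rangle=0$. Choose bases of $\g_{-1}$ with
$\Omega(X^i,X_j)=\delta^i_j$ and put $Z^i=[Z,X^i]$. Summing over $i$,
normality says that
\begin{gather}
[Z^i,\kappa(T,X_i)]+\tfrac12\kappa(X^i,X_i)=0,\label{normalT}\\
[Z^i,\kappa(X,X_i)]+[Z,\kappa(X,T)]=0\quad\text{for }X\in H.\label{normalX}
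\end{gather}
We have $\kappa_{-1}(T,X)=\Tor(T,X)+\Phi X$. The first term is trace-free in
$X$, because both $\nabla$ and the Reeb flow preserve $d\theta|_H$. Also
$$\langle E,\kappa(X,X')\rangle=\Omega(\Phi X,X')-\Omega(\Phi X',X).$$
Pairing (\ref{normalT}) with $E$ therefore gives $2\tr\Phi=0$. Hence $b=0$,
and $\Rho_2|_H=0$ by Theorem~\ref{contact}.

With $\tau=\Rho_1(T)$, we now have
$\langle E,\kappa(X,T)\rangle=-\langle X,\tau\rangle$ and
$$\kappa_1(X,X')=\bigl[Z,(X\lambda)JX'-(X'\lambda)JX
+\lambda J\kappa_{-1}(X,X')\bigr]-\Omega(X,X')\tau.$$
Pairing (\ref{normalX}) with $J$ gives $\tr J\kappa_{-1}(X,\cdot)=0$. Pairing
it with $T$ gives
$\langle X^i,\kappa_1(X,X_i)\rangle=\langle E,\kappa(X,T)\rangle$, which
becomes
$$(JX)\lambda-\langle X,\tau\rangle=-\langle X,\tau\rangle.$$
So in type $A$ the function $\lambda$ is constant along $H$, and hence locally
constant. In the other types we may take $\lambda=0$. This proves~(ii).

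Next, consider any $s=T+s'$ with $s'\in\g_0\oplus\p_+$. By looking at terms of
lowest degree, we see that $\ad_s$ maps $\R E\oplus\p_+$ isomorphically onto a
complement to $\m\oplus\p_+$. Its rank is thus at least $2n+2$.

Assume (ii) and put $s=T-\lambda J+\epsilon\lambda^2Z$, with $\lambda=0$
outside type~$A$. Then $\nabla s=0$ and $[X+\Rho(X),s]=0$ for $X\in H$, so $s$
is parallel along~$H$. Its centraliser contains $\m$, the element $s$, and the
$2n$-dimensional space of all $X+\Rho(X)$. The rank is therefore exactly
$2n+2$, which gives~(iii).

Finally assume (iii). In degree $-2$, the equation
$\nabla_Xs+[X+\Rho(X),s]=0$ gives $s_{-1}=0$. In degree $-1$ it gives
$\Phi=-\ad_{s_0}$. We showed above that $\tr\Phi=0$, without using (i), so
$s_0\in\m$. Consequently $[\m,s]\subseteq\m\oplus\p_+$. By the rank condition
the image of $\ad_s$ is complementary to this space, so $[\m,s]=0$. Hence
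$s_0=-\lambda J$ and $s_1=0$. The $E$-component of the equation in degree zero
now gives $\Rho_2|_H=0$, and Theorem~\ref{classification} gives~(i).
\end{proof}

\noindent{\bf Remark}\enskip
In type $A$, condition (ii) is (\ref{einstein}) or its Legendrean analogue.
For integrable CR structures the closest earlier result is the description by
parallel standard tractors in~\cite{CG}. Theorem~\ref{tractor} answers the
question of \cite[\S3.5]{EZ} as follows. The equations amount to an invariant
{\em linear\/} system for $s$, together with a rank condition. When $M$ is
connected, the rank need only be checked at one point. The rank condition
cannot be linearised. On the flat model the tractors parallel along $H$ are
the elements of $\g$, they are determined by their projections, and those of
rank $2n+2$ form a non-linear cone. So no linear operator on scales, BGG or
otherwise, singles out the special ones.

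\section{Three dimensions}
Let $M$ be a three-dimensional CR or contact Legendrean manifold, with contact
form~$\theta$. The curvature of its normal Cartan connection takes values in
$\p_+$ \cite[\S\S4.2.3--4.2.4]{parabook}. The vanishing of the diagonal
entries of the curvature puts the Weyl form of $\theta$ in the shape
$$\left[\begin{array}{ccc}
\varphi&A\theta^1+p\theta^2-2u\theta^0&-u\theta^1+v\theta^2+S\theta^0\\
\theta^1&-2\varphi&p\theta^1+B\theta^2+2v\theta^0\\
\theta^0&\theta^2&\varphi\end{array}\right].$$
In the Legendrean case everything is real and $\theta^0=\theta$. In the CR
case, choosing the sign of $\theta$ suitably, we have $\theta^0=-i\theta$,
$\theta^2=\overline{\theta^1}$, $B=\bar A$, $v=\bar u$, and $p$ is real. Up to
constant factors, $p$ is the Webster curvature and $A,B$ make up the torsion.
The structure equations are
\begin{equation}\label{structure}
\begin{aligned}
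d\theta^0&=\theta^1\wedge\theta^2,\\
d\theta^1&=3\varphi\wedge\theta^1-(p\theta^1+B\theta^2)\wedge\theta^0,\\
d\theta^2&=-3\varphi\wedge\theta^2+(A\theta^1+p\theta^2)\wedge\theta^0,\\
d\varphi&=p\,\theta^1\wedge\theta^2-(u\theta^1+v\theta^2)\wedge\theta^0.
\end{aligned}
\end{equation}
They determine $\varphi,p,A,B,u,v$ from the coframe. For a function $F$ of
weight $w$, define covariant derivatives by
$$dF+3wF\varphi=F_1\theta^1+F_2\theta^2+F_0\theta^0,$$
and write $F_{12}=(F_1)_2$, and so on. The weights of $A,u,p,v,B$ are
$2,1,0,-1,-2$. An index $1$ raises the weight by one and an index $2$ lowers
it by one.

For a geodesic with $(\theta^1,\theta^2)=(U,V)$ and $UV\neq0$,
Theorem~\ref{contact} gives $b=(BV^2-AU^2)/(2UV)$ and the single condition
$$2UV(vV-uU)=\partial(BV^2-AU^2).$$
Comparing coefficients, we see that $\theta$ is special if and only if
\begin{equation}\label{special3}
A_1=0,\qquad B_2=0,\qquad A_2=2u,\qquad B_1=2v.
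\end{equation}

Here is a family of models. For $\epsilon=-1$ or $\epsilon=1$ respectively,
let
\begin{equation}\label{model}
\theta=\cos r\,dx+\sin r\,dy\qquad\text{or}\qquad
\theta=\cosh r\,dx+\sinh r\,dy.
\end{equation}
Put $\zeta=\partial\theta/\partial r$, so that $d\theta=dr\wedge\zeta$ and
$d\zeta=\epsilon\,dr\wedge\theta$. A positive function $f(r)$ defines a CR
structure with $(1,0)$-form $dr+if\zeta$. It also defines a Legendrean
structure, by the kernels of $dr\pm f\zeta$ in~$H$.

\begin{thm}\label{three}
A contact form $\theta$ on a connected three-dimensional CR or contact
Legendrean manifold is special if and only if one of the following holds.
\begin{enumerate}
\item[(i)] The structure and $\theta$ are locally isomorphic to left-invariant
ones on a unimodular Lie group.
\item[(ii)] Near each point of a dense open set, and up to the sign of
$\theta$, they are isomorphic to a model \eqref{model} in which $f$ is a
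non-constant solution of
$$f'''=19\,\epsilon f'.$$
\end{enumerate}
In the second case the Webster curvature is not constant.
\end{thm}
\begin{proof}
On a unimodular three-dimensional group all left-invariant $2$-forms are
closed. Applied to $\theta^1\wedge\theta^0$ and $\theta^2\wedge\theta^0$ in a
left-invariant coframe, this gives $\varphi|_H=0$. So $\varphi$ is a constant
multiple of $\theta^0$, whence $u=v=0$. As $A$ and $B$ are constant,
(\ref{special3}) holds.

For the models, let $\eta=\zeta$ in the Legendrean case and $\eta=-i\zeta$ in
the CR case. Put $f=2q^2$ and $a=\epsilon q^2$, and take
\begin{equation}\label{coframe}
\theta^1=\frac{dr}{2q}-q\eta,\qquad\theta^2=\frac{dr}{2q}+q\eta.
\end{equation}
Then $d\theta^2=-d\theta^1=q'\theta^1\wedge\theta^2
+a(\theta^1+\theta^2)\wedge\theta^0$. The solution of (\ref{structure}) is
\begin{gather*}
A=B=a,\qquad3\varphi=q'(\theta^2-\theta^1)+(a-p)\theta^0,\\
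4p=\epsilon a''+a,\qquad3u=3v=q(p'-2a').
\end{gather*}
Hence $A_1=B_2=0$ and $A_2=B_1=2qa'$. So (\ref{special3}) is equivalent to
$p'=5a'$, that is, to $f'''=19\epsilon f'$. By continuity, (ii) implies that
$\theta$ is special, and $p'=5a'$ gives the last assertion. That there are no
other solutions is shown in the Appendix.
\end{proof}

\subsection{Examples on the sphere}
Case (i) includes all left-invariant CR structures on ${\mathrm{SU}}(2)$, and
so the Rossi spheres. Case (ii) also occurs on compact manifolds. For
$0<L<2\pi/\sqrt{19}$, which makes $L<\pi/2$, consider the star-shaped
hypersurface
$$\{(z_1,z_2)\in\C^2\mid\arcsin|z_1|^2+\arcsin|z_2|^2=L\}\cong S^3.$$
With $r=\arcsin|z_1|^2$ and $\phi_j=\arg z_j$, it carries the contact form
$$\theta={\mathrm{Im}}(\bar z_1dz_1+\bar z_2dz_2)
=\sin r\,d\phi_1+\sin(L-r)\,d\phi_2.$$
Where $z_1z_2\neq0$, this is the first form in (\ref{model}) after a linear
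change of the angular coordinates. Take
$$f(r)=C\bigl(\cos\bigl(\sqrt{19}\,(r-L/2)\bigr)
-\cos\bigl(\sqrt{19}\,L/2\bigr)\bigr),$$
with $C>0$ chosen so that $f'(0)=2=-f'(L)$. Then $f>0$ on $(0,L)$.

Near $z_1=0$ we have $dr/f=(2\tan r/f)\,d\log|z_1|$. Both $2\tan r/f$ and
$\cos r$ are smooth functions of $|z_1|^2$, equal to $1$ at $z_1=0$. The forms
$|z_1|^2d\log|z_1|$ and $|z_1|^2d\phi_1$ are smooth. Hence
$$z_1(dr/f+i\zeta)=dz_1+z_1\cdot(\text{a smooth $1$-form}).$$
The same holds for $-z_2(dr/f+i\zeta)$ near $z_2=0$, with $z_2$ in place of
$z_1$. So the CR structure of the model extends smoothly to~$S^3$. We obtain a
family of special pseudo-Hermitian structures with non-constant Webster
curvature and non-zero torsion.

\section*{Appendix: on the equations in three dimensions}
We finish the proof of Theorem~\ref{three} by integrating (\ref{special3}).
All formul{\ae} below have mirror images, obtained by interchanging
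$1\leftrightarrow2$, $A\leftrightarrow B$, $u\leftrightarrow v$, and changing
the signs of $w$ and of each derivative with index~$0$.

Differentiating (\ref{structure}) gives $3u=p_1-A_2$, its mirror image, and
$p_0=v_1-u_2$. With (\ref{special3}) this yields $p_1=5u$ and $p_2=5v$. For
$F$ of weight $w$, the equation $d^2F=0$ gives
\begin{equation}\label{commute}
F_0=F_{12}-F_{21}+3wpF,\qquad F_{10}-F_{01}=AF_2-pF_1+3wuF.
\end{equation}
Taking $F=p$ in the first of these, we find $p_0=5(u_2-v_1)$. Therefore
$u_2=v_1$, and we call this function~$s$. Eliminating the index $0$ from
(\ref{commute}) and its mirror image gives
\begin{align}
F_{112}-2F_{121}+F_{211}&=AF_2-4pF_1+18wuF,\label{S1}\\
F_{221}-2F_{212}+F_{122}&=BF_1-4pF_2-18wvF.\label{S2}
\end{align}
Apply both of these to $A$, and apply (\ref{S1}) to~$p$. We obtain
$$u_{11}=19Au,\qquad2u_{12}-s_1=4pu+18Av,\qquad u_{12}-s_1=Av-4pu.$$
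Together with the mirror images, this is the closed system
\begin{equation}\label{closed}
\begin{aligned}
u_{11}&=19Au,&u_{12}&=8pu+17Av,&s_1&=12pu+16Av,\\
v_{22}&=19Bv,&v_{21}&=8pv+17Bu,&s_2&=12pv+16Bu.
\end{aligned}
\end{equation}
Now apply (\ref{S2}) to~$u$. By (\ref{closed}), its left side is
$$s_{21}-2s_{12}+u_{122}=16Bu_1-15Av_2-4ps-18uv,$$
whilst its right side is $Bu_1-4ps-18uv$. Thus
\begin{equation}\label{constraint}
Bu_1=Av_2.
\end{equation}

Suppose first that $u\equiv v\equiv0$. Then $p$ is constant and
$\varphi-p\theta^0$ is closed. Locally we may rescale $\theta^1$ and
$\theta^2$ so that $\varphi=p\theta^0$. Then $A$ and $B$ are constant
along~$H$, and hence constant. Now (\ref{structure}) are the Maurer--Cartan
equations of a unimodular Lie group, which is case~(i).

Suppose otherwise. By (\ref{closed}), the functions $u,v,u_1,s,v_2$ satisfy a
homogeneous linear differential equation along each horizontal curve. Any two
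points are joined by such a curve, so $u$ and $v$ cannot both vanish on an
open set. If $v$ vanishes on an open set, then $s=0$ and $pu=0$ there. As
$p_1=5u$, it follows that $u$ vanishes there too. So the zero set of $v$ is
nowhere dense. The same holds for $u$, and then for $A$ and $B$ by
(\ref{special3}).

On the dense open set where $ABuv\neq0$, use (\ref{constraint}) to define the
real function $\rho=u_1/A=v_2/B$, of weight zero. Then $\rho_1=19u$ and
$\rho_2=19v$. Put $a=4p-\rho$, so that $a_1=u$, $a_2=v$, and $a_0=0$.
Differentiating $u_1=\rho A$ gives $8pu+17Av=19Av+2\rho u$. Hence
$$Av=au\quad\text{and, by symmetry,}\quad Bu=av.$$
Rescale $\theta^1$ and $\theta^2$ so that $u=v$. In the Legendrean case this
may first require changing the signs of $\theta^0$ and~$\theta^2$. Then
$A=B=a$ and $da=u(\theta^1+\theta^2)$. From (\ref{commute}) we get
$A_0=-2u_1+6pa=2a(a-p)$. The definition of the covariant derivative of $A$ now
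gives
$$3\varphi=\frac u{2a}(\theta^2-\theta^1)+(a-p)\theta^0,$$
and (\ref{structure}) becomes
$$d\theta^2=-d\theta^1=\frac u{2a}\,\theta^1\wedge\theta^2
+a(\theta^1+\theta^2)\wedge\theta^0.$$
Write $a=\epsilon q^2$, with $\epsilon=\pm1$ and $q>0$. The real form
$q(\theta^1+\theta^2)$ is closed, so locally it is $dr$, and $q$ is a
non-constant function of~$r$. The form $\eta=(\theta^2-\theta^1)/(2q)$
satisfies
$$d\theta^0=dr\wedge\eta,\qquad d\eta=\epsilon\,dr\wedge\theta^0.$$
Define the real form $\zeta$ by $\eta=\zeta$ or $\eta=-i\zeta$, as before. If
$\epsilon=-1$, the forms $\cos r\,\theta-\sin r\,\zeta$ and
$\sin r\,\theta+\cos r\,\zeta$ are closed. If $\epsilon=1$, so are
$\cosh r\,\theta-\sinh r\,\zeta$ and $\cosh r\,\zeta-\sinh r\,\theta$. Calling
them $dx$ and $dy$, we arrive at (\ref{model}) and (\ref{coframe}) with
$f=2q^2$. We have already seen that (\ref{special3}) then forces
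$f'''=19\epsilon f'$. This is case~(ii).\qed

\end{document}
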